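\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremint}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{propdef}[theorem]{Proposition-Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\loto}{\longrightarrow}
\newcommand{\Out}{\textnormal{Out}}

\begin{document}
\title[Extensions and quotients of isolated groups]{On extensions and quotients of isolated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Cornulier, Guyot and
Pitsch on isolated points in the space of groups. Stability under
extensions and finite index overgroups is reduced to the case of a
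direct product. An isolated group mapping onto a given finitely
generated group is obtained as a single ascending HNN extension.
\end{abstract}

\maketitle

\section*{Introduction}

In Grigorchuk's space of marked groups \cite{Gri84}, two groups are
close when their generators satisfy the same short relations. A finitely
generated group is \emph{isolated} if it is an isolated point of this
space. Such groups appear, in algebraic terms, in work of B.H.~Neumann
\cite{Neu} and Mann \cite{Mann}, and were studied systematically by
Cornulier, Guyot and Pitsch \cite{CGP}. They are the finitely presented
groups that are \emph{finitely discriminable}, meaning that some finite
set of non-trivial elements meets all non-trivial normal subgroups.
Section~\ref{sec isolated} recalls the easy proof of this
characterization.

Besides a result on the word problem due to Simmons, the introduction of
\cite{CGP} announces two theorems. We give a simpler proof of each, using
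no result of \cite{CGP}. The first one \cite[Theorem~7]{CGP} is the
subject of Section~\ref{sec hereditary}.

\begin{theoremint}\label{thm A}
A group $G$ is finitely discriminable in each of the following cases:
\begin{enumerate}
\item it has a normal subgroup $K$ such that $K$ and $G/K$ are finitely
discriminable;
\item it has a finitely discriminable subgroup of finite index.
\end{enumerate}
The same holds with ``isolated'' in place of ``finitely discriminable''.
\end{theoremint}

The original proof, which is the only earlier one we know, counts the
normal subgroups of $G$ lifting a minimal normal subgroup $M$ of $G/K$.
It constructs a simply transitive action of
$\textnormal{Hom}_G(M,Z(K))$ on these lifts, distinguishes three cases
according to the structure of $M$, and appeals to Yahya's classification
of finitely cogenerated abelian groups. We choose instead one normal
subgroup $A$, maximal subject to $A\cap K=1$. Every non-trivial normal
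subgroup then meets the direct product $A\times K$ non-trivially, and it
suffices to look at the two projections. The action, the three cases and
the classification are no longer needed. This also proves the more
general statement \cite[Theorem~4.4]{CGP}. The choice of $A$ imitates the
classical construction of complements in module theory
\cite[\S5]{AF}, and the argument with the projections is that of
Goursat's lemma.

Section~\ref{sec quotients} deals with the second theorem
\cite[Theorem~9]{CGP}.

\begin{theoremint}\label{thm B}
For every finitely generated group $H$, some isolated group maps
onto~$H$.
\end{theoremint}

In \cite{CGP} this is deduced from the existence of an isolated group
$K$ such that $\Out(K)$ contains a non-abelian free group. That group is
a central quotient of a group of block matrices over $\Z[1/p]$. Its
finite discriminability requires matrix computations, and its finite
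presentability is taken from \cite{Cor}, which relies on Abels' theory of
$S$-arithmetic groups \cite{Abels}. Later work makes another route
available: one can take for $K$ a simple Higman--Thompson group
$G_{d,1}$, with $d\ge4$ even. Indeed, by Bleak, Cameron and Olukoya
\cite{BCO}, $\Out(G_{d,1})$ contains the automorphism group of the
one-sided full shift on $d$ letters, which has non-abelian free subgroups
by Boyle, Franks and Kitchens \cite{BFK}.

Our proof needs no information on outer automorphisms. Let $V$ be
Thompson's group, let $F_n$ be free of rank $n\ge 1$, and take any
embedding $\iota:V\times F_n\to V$. We form the ascending HNN extension
of $V\times F_n$ along
\[
(v,f)\longmapsto(\iota(v,f),f).
\]
It is visibly finitely presented and maps onto $F_n$, and a single
commutator shows that it is isolated. Apart from textbook facts on
presentations, free products and HNN extensions, the only result we quote
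is Thompson's classical theorem that $V$ is finitely presented and
simple. The route through \cite{BCO} and \cite{BFK} needs the same
theorem for $G_{d,1}$, in addition to the results of those two papers.

Ascending HNN extensions have been used before in this circle of ideas.
Grigorchuk's finitely presented amenable group \cite{Gri98} is one, and
is shown to be isolated in \cite[\S5.7]{CGP}. Closer to our construction,
Belk, Hyde and Matucci \cite{BHM} prove that the stabilizer in $V$ of a
rational point is an ascending HNN extension of $V$, with simple
commutator subgroup. In these examples the proper quotients are
metabelian. What we add is the second coordinate, which survives in a
quotient and is at the same time copied into the simple factor.

\medskip

We write $[x,y]=xyx^{-1}y^{-1}$, and use $Z(K)$ and $C_G(K)$ for the
centre and the centralizer of $K$. A group $G$ acts by conjugation on its
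normal subgroups and on those of its quotients; a
\emph{$G$-homomorphism} is a homomorphism commuting with these actions.
Numbered references to \cite{CGP} follow its arXiv version.

\section{Isolated groups}\label{sec isolated}

The two statements of this section are known (see \cite[\S2]{CGP} and
\cite{Mann}), and are proved here only for completeness.

\begin{propdef}\label{def fd}
A normal subgroup $K$ of a group $G$ is \emph{$G$-finitely discriminable}
if the following equivalent conditions hold.
\begin{enumerate}
\item[(i)] Some finite subset $E\subset K-\{1\}$ meets every non-trivial
normal subgroup of $G$ contained in $K$.
\item[(ii)] Only finitely many minimal normal subgroups of $G$ lie in
$K$, and every non-trivial normal subgroup of $G$ lying in $K$ contains
one of them.
\end{enumerate}
When $K=G$, we call $G$ \emph{finitely discriminable} and say that $E$
\emph{discriminates}~$G$.
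\end{propdef}

\begin{proof}
Assume (i), and consider the minimal members of the finite family of
normal closures in $G$ of elements of $E$. Every non-trivial normal
subgroup of $G$ lying in $K$ contains one of them. Hence they are exactly
the minimal normal subgroups of $G$ lying in $K$. Conversely, under (ii),
pick an element $\neq1$ from each of these subgroups.
\end{proof}

By (i), the property passes from $K$ to any normal subgroup of $G$
contained in $K$.

\begin{proposition}\label{prop char}
The isolated groups are exactly the finitely presented, finitely
discriminable groups.
\end{proposition}

\begin{proof}
The space of marked groups on $m$ generators is the set of normal
subgroups of $F_m$. If $G=F_m/R$, a basis of neighbourhoods of $R$
consists of the sets
\[
U(X,Y)=\{R'\trianglelefteq F_m\mid X\subset R',\ Y\cap R'=\emptyset\},
\]
where $X\subset R$ and $Y\subset F_m-R$ are finite. The normal closure of
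$X$ belongs to $U(X,Y)$. Therefore $U(X,Y)=\{R\}$ if and only if $X$
normally generates $R$ and the image of $Y$ discriminates $G$.
\end{proof}

\section{Hereditary properties}\label{sec hereditary}

We begin with the general form of Theorem~\ref{thm A}.

\begin{theorem}\label{thm ext}
Let $K$ be a normal subgroup of $G$, let $\pi:G\to Q=G/K$ be the
projection, and let $W$ be the kernel of the outer action $Q\to\Out(K)$.
\begin{enumerate}
\item Finite discriminability of $G$ is equivalent to $G$-finite
discriminability of both $K$ and $C_G(K)$.
\item The group $G$ is finitely discriminable provided that $K$ is
$G$-finitely discriminable, $W$ is $Q$-finitely discriminable, and
\begin{itemize}
\item[$(*)$] every simple $G$-submodule of $Z(K)$ that is $G$-isomorphic
to a normal subgroup of $Q$ lying in $W$ has only finitely many
$G$-automorphisms.
\end{itemize}
\end{enumerate}
\end{theorem}

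\begin{remark}
In \cite[Theorem~4.4]{CGP} the submodules in $(*)$ are required to be
finite. The weaker hypothesis used here covers the refinement indicated
in \cite[Remark~4.5(2)]{CGP}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm ext}]
Normal subgroups with trivial intersection commute. So a normal subgroup
of $G$ either meets $K$ non-trivially or lies in $C_G(K)$, and (1)
follows.

For (2), use Zorn's lemma to choose a normal subgroup $A$ of $G$ that is
maximal subject to $A\cap K=1$. Then $AK=A\times K$, and $\pi$ is a
$G$-isomorphism from $A$ onto a normal subgroup of $Q$ lying in $W$. Thus
$A$ is $G$-finitely discriminable. Let $A_1,\dots,A_r$ and
$K_1,\dots,K_s$ be the minimal normal subgroups of $G$ lying in $A$ and
in $K$ respectively. We claim that every normal subgroup $N\neq1$ of $G$
contains a group from the list
\begin{equation}\label{eq list}
A_i,\qquad K_j,\qquad \{a\,\theta(a)\mid a\in A_i\},
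\end{equation}
where $\theta$ ranges over all $G$-isomorphisms $A_i\to K_j$.

This is clear unless $N\cap A=N\cap K=1$. In that case $NA$ is strictly
larger than $A$, so it contains an element $na\neq1$ of $K$, with
$n\in N$ and $a\in A$. Here $n\neq1$, since $A\cap K=1$. Hence
$M=N\cap(A\times K)$ is non-trivial. The projections $p_A:M\to A$ and
$p_K:M\to K$ are injective $G$-homomorphisms. The image of $p_A$ contains
some $A_i$, and $\theta=p_K\circ p_A^{-1}$ maps $A_i$ $G$-isomorphically
onto a minimal normal subgroup of $G$ lying in $K$, that is, onto some
$K_j$. Since $a\,\theta(a)\in M$ for all $a\in A_i$, the claim is proved.

It remains to see that the list \eqref{eq list} is finite, for then one
element $\neq1$ from each of its members gives a set discriminating $G$.
Suppose that there is a $G$-isomorphism $A_i\to K_j$. As $K$ acts
trivially on $A_i$, it acts trivially on $K_j$. So $K_j$ is a simple
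$G$-submodule of $Z(K)$, and it is $G$-isomorphic to
$\pi(A_i)\subset W$. By $(*)$, there are only finitely many
$G$-isomorphisms $A_i\to K_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
(1) Among the hypotheses of Theorem~\ref{thm ext}(2), only $(*)$ needs
checking. Let $E$ be a finite set discriminating $K$, and let $L$ be a
simple $G$-submodule of $Z(K)$. Every non-trivial subgroup of $L$ is
normal in $K$, and so meets $E$. An infinite cyclic group has a
non-trivial subgroup avoiding any given finite set of non-trivial
elements. Hence $L$ is torsion, and has an element of some prime order
$p$. By simplicity, $L$ has exponent $p$. Each of its non-trivial cyclic
subgroups thus has order $p$ and is generated by an element of $E$, so
$L$ is finite.

(2) Let $H$ be a finitely discriminable subgroup of finite index, and let
$K$ be the intersection of its conjugates. A normal subgroup of $G$ lying
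in $K$ is normal in $H$, so $K$ is $G$-finitely discriminable. The other
hypotheses of Theorem~\ref{thm ext}(2) hold because $G/K$ is finite.

Finite presentability passes to extensions and to overgroups of finite
index, so the statements on isolated groups follow from
Proposition~\ref{prop char}.
\end{proof}

\section{Isolated groups with free quotients}\label{sec quotients}

\subsection{An ascending HNN extension}

Let $S$ be a finitely presented simple group and $P\neq1$ a finitely
presented group. Put $B=S\times P$, view $S$ and $P$ as subgroups of $B$,
and suppose given an injective homomorphism $\iota:B\to S$. Then
\[
\varphi(s,p)=(\iota(s,p),p)
\]
defines an injective endomorphism of $B$. Set
\[
G=\langle B,t\mid tbt^{-1}=\varphi(b)\ \text{ for } b\in B\rangle .
\]
As in any HNN extension, the natural map $B\to G$ is injective
\cite[Chap.~IV, Theorem~2.1]{LS}.

\begin{proposition}\label{prop hnn}
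The group $G$ is finitely presented and maps onto $P$, and each of its
non-trivial normal subgroups contains $S$. In particular, $G$ is
isolated.
\end{proposition}

\begin{proof}
It suffices to impose the relations $tbt^{-1}=\varphi(b)$ on a finite
generating set of $B$, so $G$ is finitely presented. The assignment
$(s,p)\mapsto p$, $t\mapsto1$ respects the relations and defines a
retraction $G\to P$.

Since $\iota$ is injective and $P\neq1$, the group $\varphi(S)=\iota(S)$
is a proper subgroup of $S$ isomorphic to $S$. In particular the simple
group $S$ is infinite, so its centre is trivial.

Let $N$ be a normal subgroup of $G$, and let $x\in N-\{1\}$. Using
$tb=\varphi(b)t$ and $bt^{-1}=t^{-1}\varphi(b)$, write $x=t^{-i}bt^{j}$
with $b\in B$ and $i,j\ge0$. After inverting $x$ if necessary, we have
$k=j-i\ge0$. Then $N$ contains
\[
g=t^{i+1}xt^{-i-1}=\varphi(b)\,t^k .
\]
Conjugation by $g$ maps $S$ into itself, by the formula
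\[
gsg^{-1}=\iota(b)\,\varphi^k(s)\,\iota(b)^{-1}\qquad(s\in S).
\]
This map is not the identity. Indeed, if $k>0$, it is not surjective. If
$k=0$, then $b\neq1$, and it is conjugation by the non-trivial element
$\iota(b)$ of $S$. So for some $s\in S$, the commutator $[g,s]$ is a
non-trivial element of $N\cap S$. As $S$ is simple, $S\subset N$.

Any single element of $S-\{1\}$ therefore discriminates $G$, and
Proposition~\ref{prop char} applies.
\end{proof}

\subsection{Thompson's group $V$}

Let $C=\{0,1\}^{\N}$, and for a finite word $u$ let $uC$ be the set of
sequences beginning with $u$. The group $V$ consists of the permutations
of $C$ of the form $u_iw\mapsto v_iw$ ($1\le i\le m$, $w\in C$), where
$(u_iC)_{1\le i\le m}$ and $(v_iC)_{1\le i\le m}$ are partitions of $C$.
By Thompson's theorem \cite[\S6]{CFP}, $V$ is finitely presented and
simple. The next lemma is well known.

\begin{lemma}\label{lem V}
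For every $n\ge1$, the group $V\times F_n$ embeds in $V$.
\end{lemma}

\begin{proof}
Letting two copies of $V$ act on $0C$ and $1C$ embeds $V\times V$ in $V$,
so it suffices to embed $F_n$. We use ping-pong. Define
$\alpha,\beta\in V$, of orders $2$ and $3$, by
\[
\alpha:\ 0w\mapsto1w\mapsto0w,\qquad
\beta:\ 0w\mapsto10w\mapsto11w\mapsto0w .
\]
A non-trivial element of the free product
$\langle\alpha\rangle*\langle\beta\rangle$ is conjugate to $\alpha$, to
$\beta^{\pm1}$, or to a non-empty product of factors $\beta\alpha$ and
$\beta^{-1}\alpha$. Each of these factors maps $1C$ onto a proper subset
of itself, so such a product is non-trivial in $V$. Thus $V$ contains
$(\Z/2\Z)*(\Z/3\Z)\simeq\textnormal{PSL}_2(\Z)$, and hence $F_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
Write $H$ as a quotient of $F_n$, with $n\ge1$. By Lemma~\ref{lem V},
Proposition~\ref{prop hnn} applies to $S=V$ and $P=F_n$. The resulting
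isolated group maps onto $F_n$, and hence onto $H$.
\end{proof}

\section{Further remarks}

The proofs of both theorems are now complete. We record two by-products
of the construction, keeping the notation of Proposition~\ref{prop hnn}.

\begin{remark}
The increasing union $M=\bigcup_{i\ge0}t^{-i}St^i$ of simple groups is
simple. It is normalized by $t$, and also by $B$, since
$B\subset t^{-i}Bt^i$ for all $i\ge 0$. So $M$ is the normal closure of
$S$, and the presentation gives $G/M\simeq P\times\Z$. The proper
quotients of $G$ are therefore exactly the quotients of $P\times\Z$.
\end{remark}

\begin{remark}
The statement on outer automorphisms underlying the original proof
\cite[Lemma~5.4]{CGP} can also be recovered. The subgroup
$K=\langle S,t\rangle$ is the ascending HNN extension of $S$ along
$\varphi|_S$, because an element $t^{-i}st^j$ is trivial in $G$ only if
$i=j$ and $s=1$. So $K$ is finitely presented. It is normal in $G$, since
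each $p\in P$ centralizes $S$ and satisfies $p^{-1}tp=\iota(1,p)\,t$.

In the proof of Proposition~\ref{prop hnn}, the element $x$ was only
conjugated by elements of $K$. That proof thus shows that every
non-trivial normal subgroup of $K$ contains $S$, so $K$ is isolated. The
normal subgroup $C_G(K)$ does not contain $S$, and is therefore trivial.
Since $K$ lies in the kernel of the retraction onto $P$, we have
$K\cap P=1$, and it follows that $P$ embeds in $\Out(K)$. Taking $S=V$
and $P=F_2$ gives an isolated group with a non-abelian free group of
outer automorphisms.
\end{remark}

\end{document}
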